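\documentclass[pre,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable asymmetric Townes solitons up to the collapse threshold
in fused dual- and multi-core couplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two quintic waveguides fused at a point, with a local potential of strength
$\varepsilon$, support symmetric and asymmetric Townes solitons (TSs). The
asymmetric ones were found in an explicit form for $\varepsilon=0$, and were
reported, on numerical grounds, to be stable only in a finite interval of the
propagation constant. We obtain this family in closed form for all
$\varepsilon$ and prove that, at $\varepsilon>0$, it is nonlinearly stable
and represents the ground state all the way to the collapse threshold. The
method is an exact reduction of the Hamiltonian to finitely many variables.
It determines the linear stability of all in-phase solitons for any number
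$N$ of fused cores and any real $\varepsilon$. At $\varepsilon>0$ the ground
state undergoes exactly one symmetry-breaking transition, which is of the
second kind for $N=2$ and of the first kind for every $N\geq3$. The upper
stability boundary is also absent for a sufficiently narrow Gaussian coupling
region, and the previously reported oscillatory instability is impossible for
any width of that region.
\end{abstract}

\maketitle

\section{Introduction}

Townes solitons (TSs) are the stationary states of self-focusing media with
the critical nonlinearity \cite{Townes,Fibich}. In one dimension this
nonlinearity is quintic, and the TS with propagation constant $k$ has the
profile
\begin{equation}
u_{\mathrm{TS}}(x)=\sqrt{\frac{\beta\kappa}{\cosh(2\kappa x)}},\qquad
\kappa\equiv\sqrt{2k},\quad \beta\equiv\sqrt{3/2}. \label{TS}
\end{equation}
Its power, $P_{\mathrm{TS}}=\pi\beta/2$, is the threshold for collapse. Free
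TSs are unstable, but an attractive delta-functional potential stabilizes
them \cite{FOO,Wang}.

In coupled waveguides, self-focusing also causes spontaneous symmetry
breaking (SSB), see the recent review \cite{review}. The SSB of solitons is
exactly solvable in the cubic medium if the coupling is concentrated at a
point \cite{Li}. Kumar, Li, and Malomed \cite{KLM} introduced the quintic
version of this \textit{fused} coupler, adding a local potential of strength
$\varepsilon$. They found the symmetric solitons, the SSB point, and
algebraic equations for the asymmetric solitons, which they solved for
$\varepsilon=0$. Stability was studied numerically, with a narrow Gaussian in
place of the delta-function. The conclusion was that the asymmetric solitons
are stable in a short interval of $k$ next to the SSB point, beyond which
complex eigenvalues destabilize them.

The aim of the present work is to solve the existence and stability problems
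analytically, for any number $N$ of cores. The main results are as follows.

(i) For $N=2$ and any $\varepsilon>0$, the asymmetric family is given by
\begin{equation}
2k=\frac{\varepsilon^{2}}{\cos^{2}p}-\frac{1}{\sin^{2}(p/2)},\qquad
\arccos\frac{\varepsilon}{2+\varepsilon}<p<\frac{\pi}{2}, \label{main}
\end{equation}
where $P=\beta p$ is the total power. The \emph{whole} family is nonlinearly
stable, and it consists of ground states.

(ii) For all $N\geq2$ and all real $\varepsilon$, the linear stability of
every in-phase soliton is determined, and so is the nonlinear stability,
apart from explicitly listed marginal cases. At $N\geq3$, $\varepsilon>0$,
one asymmetric branch has a stable part, which begins at its unique turning
point, and the ground state loses its symmetry in a single jump.

(iii) The stable asymmetric branches persist, up to $k=\infty$, for a
sufficiently narrow Gaussian coupling region. Complex instability eigenvalues
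do not exist for any width. This corrects the conclusion of Ref. \cite{KLM}.

The closest rigorous results known to us concern the single value
$\varepsilon=1$ and spatially even fields. The model then reduces to the
equation with the $\delta'$ interaction on the line ($N=2$), or with the
$\delta_s'$ vertex on a star graph. In the former case, Adami and Noja
\cite{AN} established the SSB and the stability of the asymmetric states,
including the quintic nonlinearity. In the latter case, Goloshchapova
\cite{Gol} found asymmetric states with two distinct amplitudes and proved
instability results for them. Here $\varepsilon$ is arbitrary, and no
symmetry is imposed on perturbations.

Section II introduces the model and the identity on which the analysis rests.
The solitons are produced in Section III, and their stability is the subject
of Section IV. Section V deals with couplers of finite width, and Section VI
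concludes the paper.

\section{The model}

\subsection{The system of $N$ fused cores}

We consider the equations
\begin{equation}
i\partial_z\psi_j=-\tfrac12\partial_x^2\psi_j-|\psi_j|^4\psi_j
-w_\sigma(x)(M\psi)_j,\qquad
(M\psi)_j\equiv\varepsilon\psi_j+\sum_{l\neq j}\psi_l, \label{model}
\end{equation}
with $j=1,\dots,N$. Here $w_0=\delta(x)$, and
$w_\sigma=(\sqrt{\pi}\sigma)^{-1}\exp(-x^2/\sigma^2)$ for $\sigma>0$. The
system of Ref. \cite{KLM} is the case of $N=2$. We set $n\equiv N-1$, and
take $\sigma=0$ unless stated otherwise. The initial-value problem is locally
well posed in the Sobolev space $H^1$ \cite{Caz}. The flow is smooth, because
$H^1$ is an algebra preserved by the linear evolution. It conserves the power
$P=\sum_j\int|\psi_j|^2dx$ and the Hamiltonian
\begin{equation}
H=\sum_jH_0[\psi_j]-\int w_\sigma\,\psi^\ast\cdot M\psi\,dx,\qquad
H_0[f]\equiv\int\left(\tfrac12|f'|^2-\tfrac13|f|^6\right)dx. \label{H}
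\end{equation}
Below, a \textit{soliton} is a localized solution $\psi=e^{ikz}u(x)$ whose
components are in phase, $u_j(x)>0$.

\subsection{A sharp bound for the Hamiltonian}

We call the function $T(x)=u_{\mathrm{TS}}(x+\xi)$, $x\geq0$, a
\textit{tail}, and label it by the angle $\alpha\in(0,\pi)$ with
$\cos\alpha=\tanh(2\kappa\xi)$. Equation (\ref{TS}) gives
\begin{equation}
T^2(0)=\beta\kappa\sin\alpha,\qquad T'(0)=-\kappa T(0)\cos\alpha,\qquad
\int_0^\infty T^2dx=\frac{\beta\alpha}{2}. \label{tail}
\end{equation}
Thus, there is exactly one tail with given $T(0)>0$ and $\alpha$.

Now take any complex $f\in H^1(0,\infty)$, define
$\theta(x)=(2/\beta)\int_x^\infty|f|^2dx$, and assume that
$\alpha\equiv\theta(0)$ belongs to $(0,\pi)$. Completing the square, in the
manner of Bogomolny \cite{Bog}, we obtain
\begin{equation}
\int_0^\infty\left(\tfrac12|f'|^2-\tfrac13|f|^6\right)dx
=\frac{|f(0)|^4}{4\beta}\cot\alpha
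+\frac12\int_{\theta>0}\left|f'+\beta^{-1}|f|^2f\cot\theta\right|^2dx.
\label{square}
\end{equation}
Indeed, since $\theta'=-2|f|^2/\beta$ and $2\beta^2=3$, half the squared
modulus is equal to
$\frac12|f'|^2-\frac13|f|^6+(|f|^4\cot\theta)'/(4\beta)$. The boundary term
at $\theta\to0$ vanishes, because
$|f(x)|^4\leq2\beta\theta(x)\int_x^\infty|f'|^2dx$. By Eq. (\ref{tail}),
applied at each point $x$, the square is zero for tails.

Consider, next, a function on the whole line with power
$\beta\alpha\leq P_{\mathrm{TS}}$, and cut it at a point $y$. The angles of
the two halves obey $\alpha^++\alpha^-=2\alpha\leq\pi$, hence
\[
\cot\alpha^++\cot\alpha^-
=\frac{2\sin2\alpha}{\cos(\alpha^+-\alpha^-)-\cos2\alpha}\geq2\cot\alpha .
\]
Therefore,
\begin{equation}
H_0[f]\geq\frac{|f(y)|^4}{2\beta}\cot\alpha\quad\text{for every }y.
\label{bound}
\end{equation}
This corollary expresses the critical power of the quintic equation with a
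pointlike cubic term, cf. Refs. \cite{BD,KLM}. The stability analysis needs
the half-line form (\ref{square}).

\section{Analytical solutions}

\subsection{The matching conditions}

At $x\neq0$ the stationary equations decouple. Hence $k>0$, and each $u_j$
consists of two tails, with angles $\alpha_j^\pm$ and a common value
$a_j=u_j(0)$. Continuity and the jump of the derivative at $x=0$ require
\[
\sin\alpha_j^+=\sin\alpha_j^-,\qquad
\kappa a_j(\cos\alpha_j^++\cos\alpha_j^-)=2(Ma)_j .
\]
If $\alpha_j^+\neq\alpha_j^-$, then $\alpha_j^++\alpha_j^-=\pi$, so that
$u_j$ is a displaced free TS. This needs $(Ma)_j=0$, i.e., $\varepsilon<0$,
and such states are shown below to be unstable. All other solitons are even,
with $\alpha_j^\pm\equiv\alpha_j$ and
\begin{equation}
a_j^2=\beta\kappa\sin\alpha_j,\qquad
g_j\equiv\kappa\cos\alpha_j=\varepsilon-1+\frac{S}{a_j},\qquad
S\equiv\sum_la_l. \label{match}
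\end{equation}
Using Eq. (\ref{square}) and $a\cdot Ma=\sum_jg_ja_j^2$, we find
\begin{equation}
P=\beta\sum_j\alpha_j,\qquad
H=-\frac12\sum_jg_ja_j^2=-\frac{\beta k}{2}\sum_j\sin2\alpha_j. \label{PH}
\end{equation}

According to Eq. (\ref{match}), all $a_j$ are roots of the same equation,
\begin{equation}
F(a)\equiv a^4/\beta^2+(\varepsilon-1+S/a)^2=\kappa^2. \label{F}
\end{equation}
By Descartes' rule of signs,
$a^3F'(a)/2=2a^6/\beta^2-(\varepsilon-1)Sa-S^2$ has exactly one positive
zero. Consequently, the amplitudes take at most two values. If there are two,
then $F'>0$ at the larger one and $F'<0$ at the smaller one.

\subsection{Symmetric states}

For equal amplitudes, $g_j=\varepsilon+n$. These solitons exist at
$\kappa>|\varepsilon+n|$, with power
$P=N\beta\arccos[(\varepsilon+n)/\kappa]$. For $\varepsilon+n>0$, $F'(a)$
passes from negative to positive values at
\begin{equation}
k_{\mathrm{SSB}}=\tfrac14(\varepsilon+n)(2\varepsilon+2n+N),\qquad
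P_{\mathrm{SSB}}=N\beta\arctan\sqrt{\frac{N}{2(\varepsilon+n)}}. \label{SSB}
\end{equation}
At $N=2$, this is the SSB point found in Ref. \cite{KLM}.

\subsection{Asymmetric states}

\subsubsection{Any number of cores}

Let $m$ \textit{dominant} cores have amplitude $a$, and the others amplitude
$ra$, with $0<r<1$. We mark the two groups by subscripts 1 and 2. Then
$\sin\alpha_2=r^2\sin\alpha_1$, and Eq. (\ref{match}) is solved by
\begin{equation}
g_1=\varepsilon-1+m+(N-m)r,\quad g_2=\varepsilon-1+N-m+\frac mr,\quad
\kappa^2=\frac{g_2^2-r^4g_1^2}{1-r^4}. \label{asym}
\end{equation}
Note that $g_2>g_1$. The solution exists if and only if
$\kappa^2\sin^2\alpha_1=(g_2^2-g_1^2)/(1-r^4)$ is positive, i.e.,
$g_1+g_2>0$. Thus, all even asymmetric solitons are explicit functions of
$r$.

\subsubsection{The dual-core coupler}

For $N=2$ we introduce $s=r+1/r>2$, the existence condition being
$s+2\varepsilon>0$. Equation (\ref{asym}) yields
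$\kappa^2\sin\alpha_1\sin\alpha_2=1+2\varepsilon/s$ and
$\kappa^2\cos\alpha_1\cos\alpha_2=1+\varepsilon s+\varepsilon^2$, along with
the first of the following relations:
\begin{equation}
2k=(s+\varepsilon)\left(s+\varepsilon-\frac2s\right),\qquad
\cos p=\frac{\varepsilon}{s+\varepsilon},\qquad
\cos(p\Theta)=\frac{\varepsilon s+2}{s^2+\varepsilon s-2}. \label{dual}
\end{equation}
The other two are the difference and sum of the above products. Here
$p=\alpha_1+\alpha_2=P/\beta$, and $\Theta=(\alpha_1-\alpha_2)/p$ is the
relative imbalance of the powers in the cores.

For $\varepsilon>0$ the power grows monotonically from $P_{\mathrm{SSB}}$ to
$P_{\mathrm{TS}}$, and the elimination of $s$ leads to Eq. (\ref{main}). The
Hamiltonian (\ref{PH}) of this family is
$H=-(\beta/2)[\varepsilon^2\tan p+2\cot(p/2)]$. For $\varepsilon=0$,
Eq. (\ref{dual}) reproduces the degenerate family of Ref. \cite{KLM}, with
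$P=P_{\mathrm{TS}}$.

\section{Stability and ground states}

\subsection{The setup for the stability analysis}

This subsection applies to all $\sigma\geq0$. We call a soliton
\textit{stable} if it is orbitally stable: solutions stay, for all $z$,
arbitrarily close in $H^1$ to the set of its phase rotations, provided that
the input is close enough to it. The substitution $\psi=e^{ikz}(u+f+iv)$ and
linearization give $f_z=L_-v$, $v_z=-L_+f$, where
\[
L_-=-\tfrac12\partial_x^2+k-\mathrm{diag}(u_j^4)-w_\sigma M,\qquad
L_+=L_--4\,\mathrm{diag}(u_j^4).
\]
Since $L_-u=0$, integration by parts shows that
\[
\langle v,L_-v\rangle
=\frac12\sum_j\int u_j^2\left|\left(\frac{v_j}{u_j}\right)'\right|^2dx
+\sum_{j<l}\int w_\sigma u_ju_l
\left|\frac{v_j}{u_j}-\frac{v_l}{u_l}\right|^2dx .
\]
The continuous spectra of $L_\pm$ begin at $k>0$, hence $L_-$ is positive and
invertible on the orthogonal complement $u^\perp$. An eigenmode
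$\sim e^{\gamma z}$ with $\gamma\neq0$ has $f\in u^\perp$ and
\begin{equation}
\gamma^2=-\frac{\langle f,L_+f\rangle}{\langle f,L_-^{-1}f\rangle}.
\label{gamma}
\end{equation}
This is the argument of Vakhitov and Kolokolov \cite{VK}, applied to the
coupled system. It shows that $\gamma^2$ is real, i.e., \emph{the solitons
cannot have an oscillatory instability, whatever $\sigma$, $\varepsilon$,
and $N$ are}.

We use the following standard criteria.

(S) If $L_+$ is positive definite on $u^\perp$, the soliton is stable
\cite{GSS}. Because $\langle u,L_+u\rangle<0$, this condition holds if and
only if $L_+$ is invertible, has exactly one negative eigenvalue, and
$dP/dk=-2\langle u,L_+^{-1}u\rangle>0$.

(U) If $\langle f,L_+f\rangle<0$ for some $f\in u^\perp$, the maximum of
quotient (\ref{gamma}) provides a real eigenvalue $\gamma>0$
\cite{VK,Grillakis}. The soliton is then nonlinearly unstable too, since a
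smooth curve of fixed points of a $C^2$ map (here, the phase rotations of
$u$) is unstable if the spectral radius of the linearized map exceeds 1
\cite{HPW}.

In the remaining case, which we call \textit{marginal}, $L_+$ is nonnegative
but degenerate on $u^\perp$. By Eq. (\ref{gamma}), there are no unstable
eigenvalues in that case.

\subsection{Reduction to finitely many variables}

Returning to $\sigma=0$, consider all fields built of tails with arbitrary
$a_j$ and $\alpha_j^\pm$, each tail having its own $\kappa$. On this
$3N$-dimensional manifold, Eq. (\ref{square}) gives
\begin{equation}
H=\sum_j\frac{a_j^4}{4\beta}(\cot\alpha_j^++\cot\alpha_j^-)-a\cdot Ma,\qquad
P=\frac\beta2\sum_j(\alpha_j^++\alpha_j^-). \label{red}
\end{equation}
A soliton is a critical point of $H+kP$, and $P$ is linear in these
coordinates. Therefore, for a tangent vector $\zeta$, the quantity
$Q\equiv\langle\zeta,L_+\zeta\rangle$ is the second-order term in the
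expansion of function $H$ from Eq. (\ref{red}). At an even soliton we set
$\delta a_j=a_jX_j$ and $\delta\alpha_j^\pm=2(Y_j\pm Z_j)\sin\alpha_j$. With
the help of Eq. (\ref{match}), the expansion yields
\begin{equation}
Q=\sum_ja_j^2\left[\left(2g_j+\frac{S}{a_j}\right)X_j^2-4\kappa X_jY_j
+2g_jY_j^2+2g_jZ_j^2\right]-\Big(\sum_ja_jX_j\Big)^2. \label{Q}
\end{equation}
The condition $\zeta\in u^\perp$ means $\delta P=0$, i.e.,
$\sum_ja_j^2Y_j=0$.

A negative value of $Q$ under this constraint implies instability, by (U).
Conversely, \emph{if all $g_j>0$ and the constrained form $Q$ is positive
(nonnegative), then $L_+$ is positive (nonnegative) on $u^\perp$}. To prove
this, write a real $f\in u^\perp$ as $f=\zeta+\chi$, choosing $\delta a_j$
and $\delta\alpha_j^\pm$ so that $\chi_j(0)=0$ and $\chi_j$ is orthogonal to
$u_j$ on each half-line. Then $\zeta\in u^\perp$. Differentiation of the
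equation for a tail with respect to its parameters shows that
$(-\frac12\partial_x^2+k-5u_j^4)\zeta_j$ is proportional to $u_j$ on each
half-line. Hence $\langle\chi,L_+\zeta\rangle=0$. Further, $u_j'$ is
annihilated by the same operator, and for $g_j>0$ it has no zeros on either
closed half-line. It follows that
\[
\langle f,L_+f\rangle
=Q+\frac12\sum_j\int_{x\neq0}(u_j')^2\left[(\chi_j/u_j')'\right]^2dx ,
\]
where the last term vanishes only for $\chi=0$. This proves the claim.

\subsection{Stable and unstable families}

\subsubsection{Symmetric states and states which are always unstable}

Suppose first that $u_j$ is a displaced TS, with
$\alpha_j^-=\pi-\alpha_j^+\neq\pi/2$. We vary its two angles at fixed
amplitudes, and keep $P$ constant by changing an angle in another core.
Equation (\ref{red}) gives
$Q=C_1[(\delta\alpha_j^+)^2-(\delta\alpha_j^-)^2]
+C_2(\delta\alpha_j^++\delta\alpha_j^-)^2$, with
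$C_1\propto\cot\alpha_j^+\neq0$. This form is indefinite, so the soliton is
unstable. An even soliton with some $g_j<0$ is unstable too, due to the term
$\sim Z_j^2$ in Eq. (\ref{Q}).

Next, in each group of cores with equal amplitudes, we split $X_j$ and $Y_j$
into their mean values and parts with zero sum. The latter parts decouple in
$Q$, and affect neither the constraint nor the last term of Eq. (\ref{Q}).
They are governed by the form in $(X_j,Y_j)$ in the square brackets, whose
determinant is
\begin{equation}
2g_j(2g_j+S/a_j)-4\kappa^2=-a_jF'(a_j). \label{det}
\end{equation}
It is negative in dominant cores, hence all states with $m\geq2$ are
unstable.

For the symmetric state, the constraint removes the mean of $Y_j$, and the
mean $X$ of $X_j$ contributes $2Na^2(\varepsilon+n)X^2$. By Eq. (\ref{det}),
for $\varepsilon+n>0$ this state is stable at $k<k_{\mathrm{SSB}}$ and
unstable at $k>k_{\mathrm{SSB}}$. For $\varepsilon+n\leq0$ it is always
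unstable.

\subsubsection{States with one dominant core}

It remains to consider $m=1$ with $g_1=\varepsilon+nr\geq0$. The zero-sum
parts in the weak cores contribute positively, as $g_2>0$ and $F'(ra)<0$.
For the mean values, the constraint is $Y_2=-Y_1/\nu$, with $\nu\equiv nr^2$,
and their contribution to $Q/a^2$ is
\[
2g_1X_1^2+2\nu g_2X_2^2+nr(X_1-X_2)^2-4\kappa(X_1-X_2)Y_1
+2(g_1+g_2/\nu)Y_1^2 .
\]
At fixed $X_1-X_2$, the minimum of the first two terms is
$2\nu g_1g_2(X_1-X_2)^2/(g_1+\nu g_2)$. The resulting form in two variables
is positive or indefinite if the quantity
\[
\Delta=\left[2g_1g_2+(g_1+\nu g_2)/r\right](\nu g_1+g_2)
-2\kappa^2(g_1+\nu g_2)
\]
is, respectively, positive or negative. We define
$G\equiv rg_2=1+(\varepsilon+n-1)r$, substitute $\kappa^2$ from
Eq. (\ref{asym}), and use the relation $G-rg_1=(1-r)(1+nr)$. The result is
$r^2(1+r)(1+r^2)\Delta=\Phi$, where
\begin{equation}
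\Phi=(1+r)(1+r^2)(G+nr^3g_1)(g_1+nrG)-2r(1+nr)(nG+r^3g_1)(G+rg_1).
\label{Phi}
\end{equation}
Thus, the stability is decided by the sign of this polynomial.

For $N=2$ it factorizes,
\begin{equation}
\Phi=\varepsilon(1-r)^2(1+r)^3(G+r^3g_1), \label{Phi2}
\end{equation}
so it has the sign of $\varepsilon$ for all $0<r<1$ under consideration.

For $N\geq3$, expansion of Eq. (\ref{Phi}) gives
$\Phi=(1-r)\sum_{i=0}^8c_ir^i$, with
\begin{align*}
c_0&=\varepsilon,\qquad c_1=\varepsilon(\varepsilon+n+1),\qquad
c_2=2\varepsilon^2-(n-1)(\varepsilon+3n),\\
c_3&=-\left[(2n-3)\varepsilon^2+(10n^2-7n-1)\varepsilon
+n(n-1)(5n+1)\right],\\
c_4&=-(n-1)\left[4(n+1)\varepsilon^2+(6n^2+7n-2)\varepsilon
+n(2n^2+6n+1)\right],\\
c_5&=-n\left[(3n-2)\varepsilon^2+(7n^2-3n-6)\varepsilon
+(n-1)(4n^2+3n-3)\right],\\
c_6&=-n^2\left[2\varepsilon^2+5(n-1)\varepsilon+3n(n-1)\right],\\
c_7&=-n^2\left[\varepsilon^2+(3n-1)\varepsilon+2n(n-1)\right],\qquad
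c_8=-n^3(\varepsilon+n-1).
\end{align*}
If $\varepsilon>0$ and $n\geq2$, then $c_0,c_1>0$ and $c_3,\dots,c_8<0$.
Whatever the sign of $c_2$, Descartes' rule shows that the sum has exactly
one positive root $r_\ast$, which is simple. Moreover, $r_\ast<1$, because
\[
\sum_ic_i=-2(n^2-1)(\varepsilon+n)(5\varepsilon+6n+1)<0 .
\]
Thus, $\Phi>0$ at $r<r_\ast$ and $\Phi<0$ at $r_\ast<r<1$.

If $\varepsilon=0$ and $n\geq2$, then $c_0=c_1=0$ and the other coefficients
are negative, so that $\Phi<0$. For $-nr\leq\varepsilon<0$, we fix $r$ and
use the variable $\rho=g_1/g_2$, which grows with $\varepsilon$, starting
from $0$:
\[
r\Phi/G^2=(1+r)(1+r^2)(1+nr^2\rho)(\rho+nr^2)
-2r^2(1+nr)(n+r^2\rho)(1+\rho).
\]
This quadratic function of $\rho$ is convex, as its leading coefficient is
$r^2[n(1+r+r^2-r^3)-2r^2]>0$. It is negative at $\rho=0$ and at the value
corresponding to $\varepsilon=0$, hence also between them.

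The meaning of $r_\ast$ is revealed by differentiating the relations
$\sin\alpha_2=r^2\sin\alpha_1$ and $\cos\alpha_1=\rho\cos\alpha_2$ at fixed
$\varepsilon>0$. With $d\rho/dr=(g_1+nrG)/G^2$, this yields
\begin{equation}
\frac{dP}{dr}
=-\frac{\beta\Phi}{(1+r)(1+r^2)G^3\rho(1-r^4\rho^2)\tan\alpha_1}.
\label{slope}
\end{equation}
Hence, as $r$ decreases from $1$, the power falls from $P_{\mathrm{SSB}}$ to
its only minimum, $P_\ast=P(r_\ast)$, and then grows. At $r\to0$ we have
$k\to\infty$, $\alpha_1\to\pi/2$, $\alpha_2\to0$, and
$P\to P_{\mathrm{TS}}$.

\subsubsection{Summary}

We set $r_\ast=1$ for $N=2$, and $k_\ast\equiv k(r_\ast)$. The following
statement has been proved. \emph{For $\sigma=0$, these solitons are stable:}
\begin{itemize}
\item[(a)] \emph{the symmetric ones with $\varepsilon>1-N$ and
$k<k_{\mathrm{SSB}}$;}
\item[(b)] \emph{those with one dominant core, $\varepsilon>0$, and
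$0<r<r_\ast$. They satisfy $dP/dk>0$ and fill the semi-infinite interval
$k_\ast<k<\infty$.}
\end{itemize}
\emph{The marginal ones are the endpoints $k=k_{\mathrm{SSB}}$ and
$r=r_\ast$ of these families, and the asymmetric family with $N=2$,
$\varepsilon=0$. Every other soliton is unstable, with a real eigenvalue
$\gamma>0$.}

In particular, (b) includes all asymmetric solitons of the dual-core coupler
with $\varepsilon>0$. Note also that the power (\ref{SSB}) available to
family (a) grows linearly at large $N$, exceeding the collapse threshold by
an arbitrarily large factor.

\subsection{Ground states}

Let $\varepsilon>0$, $\sigma\geq0$, and $0<P<P_{\mathrm{TS}}$. Ground states
are minimizers of $H$ at given $P$. Their existence follows from the usual
compactness argument. The Gagliardo-Nirenberg inequality \cite{Weinstein},
$H_0[\psi_j]\geq\frac12(1-P^2/P_{\mathrm{TS}}^2)\int|\psi_j'|^2dx$, shows
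that the infimum $E(P)$ is finite and minimizing sequences are bounded in
$H^1$. A broad trial function gives $E(P)<0$.

Let $\psi$ be a weak limit of a minimizing sequence. The coupling term is
weakly continuous, and the remainder has $H_0\geq0$, hence the Brezis-Lieb
lemma \cite{BL} gives $H[\psi]\leq E(P)<0$. If $\psi$ had power $P/t$ with
$t>1$, we would get $H[\sqrt t\psi]\leq tH[\psi]<E(P)$, which is impossible.
Thus $\psi$ is a ground state, and the remainder vanishes in $H^1$. By the
argument of Cazenave and Lions \cite{CL}, the set of ground states is stable.
Also, $E(P)$ is continuous, because $E/P$ is an infimum of affine functions
of $P^2$.

The replacement $\psi_j\to|\psi_j|$ does not increase $H$. By the maximum
principle, each $|\psi_j|$ is then positive or identically zero, and the
coupling excludes the latter option. Equality of the energies requires a
common constant phase. A ground state is, therefore, a soliton, and it has
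$L_+\geq0$ on $u^\perp$.

For $\sigma=0$, the above classification leaves two candidates: the symmetric
soliton with $P\leq P_{\mathrm{SSB}}$, and the asymmetric one with $m=1$,
$r\leq r_\ast$. Thus, \emph{for $N=2$ the ground state is symmetric at
$P\leq P_{\mathrm{SSB}}$, and is given by Eq. (\ref{dual}) at
$P_{\mathrm{SSB}}<P<P_{\mathrm{TS}}$}. It is unique up to the phase and
permutation of the cores. In particular, the soliton at the SSB point is
stable too.

For $N\geq3$, the two stable families coexist in the interval
$P_\ast<P<\min(P_{\mathrm{SSB}},P_{\mathrm{TS}})$. Suppose that the
candidates have equal $H$ at some $P$. Their angles lie in $(0,\pi/2)$ and
have the same sum. Since $\sin2\alpha$ is strictly concave there,
$\sum_j\sin2\alpha_j$ is smaller for the asymmetric state, and
Eq. (\ref{PH}) implies $k_{\mathrm{asymm}}>k_{\mathrm{symm}}$. Along each
family $dH/dP=-k$. Therefore $H_{\mathrm{asymm}}-H_{\mathrm{symm}}$ has a
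negative derivative at each of its zeros, and can have at most one zero.

On the other hand, the ground state is symmetric at $P<P_\ast$. It is
asymmetric near $P_{\mathrm{TS}}$, where
$H_{\mathrm{asymm}}\leq-\varepsilon a^2/2\to-\infty$, while
$H_{\mathrm{symm}}$ stays bounded. By the continuity of $E(P)$, \emph{for
$N\geq3$ there is exactly one transition power, at which the ground state
jumps from $r=1$ to $r\leq r_\ast<1$}. This is a phase transition of the
first kind.

\section{Couplers of finite width}

\subsection{Stability of the semi-infinite branch}

At fixed $\sigma>0$, solitons with large $k$ are narrower than the coupling
region, so their stability does not follow from the limit of $\sigma\to0$.
Nevertheless, the following is true. \emph{Let $N\geq2$, $\varepsilon>0$,
and $k_1>k_\ast$. There is $\sigma_0>0$ such that, for $0<\sigma<\sigma_0$,
family (b) continues to a family of stable asymmetric solitons on the whole
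interval $k_1\leq k<\infty$, with $P\to P_{\mathrm{TS}}$ at $k\to\infty$.}

The proof uses rescaling and a scaling identity, as is done for narrow
single-component solitons \cite{FW,Sivan}, with estimates that are uniform in
$b\equiv\sigma\kappa$. The substitution $u=\sqrt\kappa\,U(y)$, $y=\kappa x$,
gives
\begin{equation}
\tfrac12(U_j-U_j'')-U_j^5=W(MU)_j,\qquad W(y)\equiv\kappa^{-1}w_b(y).
\label{resc}
\end{equation}
Below, $L_\pm$ are the rescaled operators, and positive constants $c,C$ do
not depend on $\kappa$ and $\sigma$. Multiplication by $W$ or $yW'$, as a map
from $H^1$ to $H^{-1}$, is controlled by both the $L^1$ and $L^\infty$ norms
of the multiplier. Its norm is, therefore, at most $C\eta$, with
$\eta\equiv[\kappa(1+b)]^{-1}$.

\textit{Existence at large $\kappa$.} For $W=0$, take $U^0=(R,0,\dots,0)$,
where $R$ is the TS (\ref{TS}) with $\kappa=1$. On even functions, the
corresponding operator $L_+$ is invertible and has one negative eigenvalue.
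By the implicit-function theorem, for $\kappa\geq K$, with $K$ independent of
$\sigma\geq0$, Eq. (\ref{resc}) has a unique even real solution in a fixed
small ball around $U^0$, and $\|U-U^0\|_{H^1}\leq C\eta$. On even functions,
$L_+$ keeps one negative eigenvalue and a uniformly bounded inverse.

At $W=0$, zero is the lowest eigenvalue of $L_-$, and it is simple and
isolated. Since $L_-U=0$, $U$ remains the lowest eigenfunction for small
$\eta$. The off-diagonal entries of $L_\pm$ are negative, hence $U_j>0$ by
the Perron-Frobenius argument.

\textit{Odd perturbations.} At $W=0$, the lowest odd eigenvalue of $L_+$ is
zero, also simple and isolated. Let $\lambda$ be its perturbed value for
$\sigma>0$. The eigenfunction $\chi$ is close to $-(U^0)'$, and it is
positive at $y>0$, by the same argument. Differentiation of Eq. (\ref{resc})
gives $L_+U'=W'MU$, so that
\[
\lambda\langle\chi,-U'\rangle=\langle\chi,-W'MU\rangle>0 .
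\]
Thus $L_+$ is positive on odd functions. The maximum principle then applies
to the equation for $U'$ on the half-line, and yields $U_j'\leq0$ at $y>0$.

\textit{Even perturbations.} Define $V=U/2+yU'$ and $B=(2W+yW')MU$. It
follows from Eq. (\ref{resc}) that $L_+V=B-U$. As $\langle U,V\rangle=0$,
applying this relation twice gives
\begin{equation}
\langle U,L_+^{-1}U\rangle=-\langle V,B\rangle+\langle B,L_+^{-1}B\rangle .
\label{VKid}
\end{equation}
The last term is at most $C\eta^2$. The function $I=U\cdot MU$ satisfies
$I\geq\varepsilon U_1^2$ and $yI'\leq0$. Integrating by parts and keeping
only the region $|y|<1$, we obtain
\[
\langle V,B\rangle=\frac12\int(2W+yW')(yI)'dy
=\frac12\int(-yW')(I-yI')dy\geq\frac{c}{\kappa(1+b)^3}.
\]
Since $(1+b)/\kappa=\kappa^{-1}+\sigma$, Eq. (\ref{VKid}) implies
\begin{equation}
\langle U,L_+^{-1}U\rangle
\leq-\frac{c-C(\kappa^{-1}+\sigma)}{\kappa(1+b)^3}.
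\end{equation}
If $K$ is large and $\sigma$ is small, this is negative for \emph{all}
$\kappa\geq K$, and criterion (S) holds.

\textit{The remaining interval.} We enlarge $K$ so that the exact solution
(\ref{asym}) with $\kappa=K$ lies inside the above-mentioned ball. On the
compact interval $k_1\leq k\leq K^2/2$ the exact solitons satisfy (S), hence
$L_+$ is invertible. The norm of $w_\sigma-\delta$, as a map from $H^1$ to
$H^{-1}$, is $O(\sqrt\sigma)$. The implicit-function theorem thus continues
these solitons to small $\sigma$, uniformly in $k$. They remain positive, by
the argument used above for $L_-$, and condition (S) persists. Local
uniqueness joins the two pieces at $\kappa=K$, which completes the proof.

\subsection{Comparison with the previously reported numerical results}

The above proof does not supply a value of $\sigma_0$. An explicit statement
for $N=2$ and any $\sigma$ follows from Eq. (\ref{bound}). Consider any field
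with $P\leq P_{\mathrm{TS}}$ and powers $\beta\alpha_{1,2}>0$ in the cores.
Set $t_j=\tan\alpha_j$ and $D(y)=\sum_j|\psi_j(y)|^4/t_j$. At every $y$ we
have
\[
\sum_jH_0[\psi_j]\geq\frac{D}{2\beta},\qquad
\psi^\ast\cdot M\psi\leq
\left[\varepsilon\sqrt{t_1+t_2}+\sqrt2(t_1t_2)^{1/4}\right]\sqrt D .
\]
Because $\alpha_1+\alpha_2\leq\pi/2$, here $t_1t_2\leq1$ and
$t_1+t_2\leq2/\cos(\pi\Theta/2)$. We minimize the difference of the two
bounds over $D$, and average over $y$ with weight $w_\sigma(y)$, to obtain
\begin{equation}
H\geq-\beta\left[1+\frac{\varepsilon}{\sqrt{\cos(\pi\Theta/2)}}\right]^2 .
\label{trap}
\end{equation}

On the other hand, the trial function
$(\sqrt{P/P_{\mathrm{TS}}}\,u_{\mathrm{TS}},0)$, with the limit
$P\to P_{\mathrm{TS}}$ followed by $\kappa\to\infty$, shows that
\begin{equation}
\limsup_{P\to P_{\mathrm{TS}}}E(P)
\leq-\frac{\varepsilon P_{\mathrm{TS}}}{\sqrt\pi\,\sigma}. \label{trial}
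\end{equation}
In addition, any soliton obeys $kP=-H+\frac23\sum_j\int u_j^6dx>-H$.

The parameters used in Ref. \cite{KLM} are $\sigma=0.02$ and
$0.15\leq\varepsilon\leq2.5$. For them, and for all $P<P_{\mathrm{TS}}$ close
enough to $P_{\mathrm{TS}}$, Eqs. (\ref{trap}) and (\ref{trial}) show that
the ground states have
$[\cos(\pi\Theta/2)]^{-1/2}>(\sqrt{44\varepsilon}-1)/\varepsilon>3.79$, and
\begin{equation}
|\Theta|>0.95,\qquad k>28\varepsilon .
\end{equation}
These strongly asymmetric solitons have no unstable eigenvalues, and form a
stable set. At $\varepsilon=1.5$, for instance, they have $k>42$, whereas the
stability interval reported in Ref. \cite{KLM} ends at $k\approx4.25$. The
complex eigenvalues to which that boundary was attributed are excluded by
Eq. (\ref{gamma}). They cannot belong to the continuous model, although we
have not identified their numerical origin.

\section{Conclusion}

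The stability problem for in-phase solitons in fused quintic couplers reduces
exactly to a quadratic form in finitely many variables. In the dual-core
system with an attractive potential, the asymmetric solitons are given by
elementary formulas, and are stable ground states at all powers between the
SSB point and the collapse threshold. With three or more cores, the family
with one dominant core becomes stable at a unique turning point, and the
symmetry-breaking transition is of the first kind. The stable families extend
to infinite propagation constant also for a sufficiently narrow Gaussian
coupling region.

We have not decided the nonlinear stability of the marginal solitons, except
for the SSB point at $N=2$, $\varepsilon>0$, and have not considered
out-of-phase states. It also remains to find the largest width of the
coupling region for which the asymmetric branch stays stable at all large
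$k$.

\end{document}
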